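\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\ee}{\epsilon}
\newcommand{\Cox}{\hfill$\Box$}

\begin{document}

\begin{center}
{\large\bf MARTIN CAPACITY WITHOUT SECOND MOMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}
\begin{center}
{\bf Abstract}
\end{center}
Benjamini, Pemantle and Peres showed that a transient Markov chain hits a
set with probability between one half of its Martin capacity and the full
capacity. Their upper bound comes from a first entrance identity, and their
lower bound from a separate second moment computation. We show that the
same identity, applied to the sublevel sets of a potential, gives the lower
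bound in two lines, with the sharp constant. The argument also applies to
other powers of the potential and to Brownian motion.

\section{Introduction}

By a theorem of Kakutani (1944), Newtonian capacity decides which compact
sets a transient Brownian path can hit. Benjamini, Pemantle and Peres (1995)
found that capacity in the Martin kernel does more: it determines the hitting
probability within a factor of 2, both for Brownian motion and for every
transient Markov chain. The purpose of this note is to simplify the proof of
their main result, Theorem~\ref{main} below. The Brownian version needs the
least notation, so we begin with it.

\begin{pr}[Benjamini, Pemantle and Peres (1995)] \label{brown}
Suppose that $d\ge 3$, that $\{B(t)\}$ is Brownian motion in $\R^d$ started
at the origin, and that $\Lambda\subseteq\R^d$ is closed. Put
$K(x,y)=(|y|/|x-y|)^{d-2}$ off the diagonal and $K(x,x)=\infty$. Then
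\begin{equation} \label{eqbrown}
\tfrac12\,\Capa_K(\Lambda)\le \P[\exists t>0: B(t)\in\Lambda]
   \le \Capa_K(\Lambda),
\end{equation}
where $1/\Capa_K(\Lambda)$ is the infimum of $\iint K\,d\mu\,d\mu$ over
probability measures $\mu$ on $\Lambda$.
\end{pr}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The earlier proofs known to us obtain the lower bound by the second
moment method; besides the original paper, see Peres (1999) for chains and
M\"orters and Peres (2010) for Brownian motion. One builds a weighted count
of visits, computes its mean, bounds its second moment by ordering pairs of
visits in time, and applies Cauchy--Schwarz. None of these steps occurs here.
For chains, the Markov property enters through a single identity, which is
needed for the upper bound in any case.
\item Testing a potential on its own sublevel sets is a known device in
analysis. We take it from Grigor'yan and Verbitsky (2020), who use it to
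study nonlinear integral equations. What we add is that, combined with the
entrance identity, it produces the hitting probability with the right constant.
\end{enumerate}

Section~2 contains the whole proof for Markov chains and can be read by
itself. Section~3 draws a corollary from that proof and gives an example in
which it loses nothing. Proposition~\ref{brown} is proved in Section~4, and
Section~5 describes the relation to earlier work more precisely.

\section{Main result}

The notation is that of Benjamini, Pemantle and Peres (1995).

\begin{defn}
For a measurable kernel $F:\Lambda\times\Lambda\to[0,\infty]$, the energy of
a measure $\mu$ on $\Lambda$ and the capacity of $\Lambda$ are
$$I_F(\mu)=\iint F(x,y)\,d\mu(x)\,d\mu(y),\qquad
  \Capa_F(\Lambda)=\Big[\inf_{\mu(\Lambda)=1}I_F(\mu)\Big]^{-1},$$
with $\inf\emptyset=\infty$ and $1/\infty=0$. For countable $\Lambda$, the
asymptotic capacity $\Capa_F^{(\infty)}(\Lambda)$ is the infimum of
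$\Capa_F(\Lambda\setminus\Lambda_0)$ over finite sets $\Lambda_0$.
\end{defn}

Consider a Markov chain $\{X_n:n\ge0\}$ on a countable set $Y$, and write
$\P_x$ for its law when started at $x$. Fix a starting state $\rho$. The
Green function and the Martin kernel are
$$G(x,y)=\sum_{n=0}^\infty\P_x[X_n=y],\qquad
  K(x,y)=\frac{G(x,y)}{G(\rho,y)}.$$

\begin{thm}[Benjamini, Pemantle and Peres (1995)] \label{main}
Suppose that $\Lambda\subseteq Y$ and that $G(y,y)<\infty$ for all
$y\in\Lambda$, as is automatic for a transient chain. Then
\begin{equation} \label{hit}
\tfrac12\,\Capa_K(\Lambda)\le\P_\rho[\exists n\ge0:X_n\in\Lambda]
   \le\Capa_K(\Lambda)
\end{equation}
and
\begin{equation} \label{io}
\tfrac12\,\Capa_K^{(\infty)}(\Lambda)\le
   \P_\rho[X_n\in\Lambda\mbox{ infinitely often}]
   \le\Capa_K^{(\infty)}(\Lambda).
\end{equation}
\end{thm}

\noindent{\bf Remark:} A state $y$ with $G(\rho,y)=0$ is almost surely never
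visited, and no measure of finite energy charges it, since $K(y,y)=\infty$.
We therefore delete such states from $\Lambda$. The remaining ones satisfy
$0<G(\rho,y)\le G(y,y)<\infty$. If none remain, all terms in (\ref{hit}) and
(\ref{io}) vanish, so we assume that $\Lambda\ne\emptyset$.

\medskip
\noindent{\sc Proof:} For $S\subseteq\Lambda$, let $h(S)$ be the probability
that the chain started at $\rho$ visits $S$, and let $\nu_S(x)$ be the
probability that it does so for the first time at the state $x$. Thus $\nu_S$
is a measure on $S$ of total mass $h(S)$. Put $h=h(\Lambda)>0$. No state of
$S$ is visited before the chain enters $S$, so the strong Markov property
gives $\sum_x\nu_S(x)G(x,y)=G(\rho,y)$ for $y\in S$. In other words,
\begin{equation} \label{entrance}
\sum_{x\in S}\nu_S(x)K(x,y)=1\qquad\mbox{for all }y\in S.
\end{equation}

$(i)$ {\em Upper bound.} By (\ref{entrance}), the probability measure
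$\nu_\Lambda/h$ has energy $1/h$. Hence $h\le\Capa_K(\Lambda)$.

$(ii)$ {\em Lower bound.} Let $\mu$ be any probability measure on $\Lambda$,
and let $u(x)=\sum_yK(x,y)\mu(y)$ be its potential. For $t\ge0$, take
$S=\{x\in\Lambda:u(x)\le t\}$ and sum (\ref{entrance}) against $\mu$ over $S$:
\begin{equation} \label{level}
\mu\{u\le t\}=\sum_{x\in S}\nu_S(x)\sum_{y\in S}K(x,y)\mu(y)
   \le\sum_{x\in S}\nu_S(x)\,u(x)\le h\,t .
\end{equation}
Let $V$ and $W$ be independent with law $\mu$. By symmetry, and then by
(\ref{level}) with $t=u(V)$,
\begin{equation} \label{half}
\tfrac12\le\P[u(W)\le u(V)]\le h\,\E\,u(V)=h\,I_K(\mu).
\end{equation}
Taking the infimum over $\mu$ completes the proof of (\ref{hit}).

$(iii)$ {\em Infinitely many visits.} Almost surely each state of $\Lambda$
receives finitely many visits. So as finite sets $\Lambda_0$ increase to
$\Lambda$, the probabilities $h(\Lambda\setminus\Lambda_0)$ decrease to the
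probability in (\ref{io}). Apply (\ref{hit}) to $\Lambda\setminus\Lambda_0$
and take the infimum over $\Lambda_0$. \Cox

\section{A corollary and an example}

Inequality (\ref{level}) controls the whole distribution of the potential
$u$ under $\mu$, whereas the energy is only its mean. To use the other
moments, define for $q>0$
$$\Capa_{K,q}(\Lambda)=\Big[\inf_{\mu(\Lambda)=1}\int u^q\,d\mu\Big]^{-1/q}.$$
The case $q=1$ is the Martin capacity.

\begin{cor} \label{moments}
Under the hypothesis of Theorem~\ref{main}, for every $q>0$,
$$(1+q)^{-1/q}\,\Capa_{K,q}(\Lambda)\le
  \P_\rho[\exists n\ge0:X_n\in\Lambda]\le\Capa_{K,q}(\Lambda).$$
\end{cor}

\noindent{\sc Proof:} We keep the conventions of Section~2. The lower bound
follows from (\ref{level}):
$$\int u^q\,d\mu=\int_0^\infty qt^{q-1}\mu\{u>t\}\,dt
   \ge\int_0^{1/h}qt^{q-1}(1-ht)\,dt=\frac{h^{-q}}{1+q}.$$
For the upper bound we use the classical last exit decomposition (cf.\ Spitzer
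(1964)). Let $S\subseteq\Lambda$ be finite and nonempty, and put
$e(y)=\P_y[X_n\notin S\mbox{ for all }n\ge1]$. Almost every path that visits
$S$ has a last visit. Summing over its time and place shows that
$\sum_{y\in S}G(x,y)e(y)$ is the probability of visiting $S$ from $x$. Hence
$\mu(y)=G(\rho,y)e(y)/h(S)$ defines a probability measure on $S$ whose
potential equals $1/h(S)$ on $S$. Thus $\Capa_{K,q}(\Lambda)\ge h(S)$, and
we let $S$ increase to $\Lambda$. \Cox

\medskip
\noindent{\bf Example:} {\em Deterministic motion.} Let $X_n=n$ and
$\Lambda=\{1,\ldots,N\}$, so that $h=1$ and $K(x,y)={\bf 1}_{\{x\le y\}}$.
The uniform measure $\mu$ on $\Lambda$ has potential $u(x)=(N-x+1)/N$.
Therefore (\ref{level}) is an equality at $t=1/N,2/N,\ldots,1$, and
$\int u^q\,d\mu\to1/(1+q)$ as $N\to\infty$. So the lower constant in
Corollary~\ref{moments} is best possible for every $q$, and in particular
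so is the $1/2$ in (\ref{hit}). The upper bounds are equalities when
$\Lambda$ is a single point.

\section{Sublevel sets and Brownian motion}

For Brownian motion the entrance identity holds Lebesgue almost everywhere.
This is enough when $\mu$ has a density, and a routine smoothing handles
other measures. Apart from path continuity and the strong Markov property,
we use three standard facts, valid for $d\ge3$ (see M\"orters and Peres (2010)).
\begin{enumerate}
\item[(a)] Almost surely $|B(t)|\to\infty$, and $B(t)\ne0$ for all $t>0$.
\item[(b)] Started at $x$, the motion spends expected time
$c_d\int_A|x-y|^{2-d}\,dy$ in a Borel set $A$, where $0<c_d<\infty$.
\item[(c)] The average of $|\cdot|^{2-d}$ over a ball with center $z$ is at
most $|z|^{2-d}$.
\end{enumerate}

\noindent{\sc Proof of Proposition}~\ref{brown}: Write
$h(S)=\P[\exists t>0:B(t)\in S]$. For compact $S$ not containing the origin,
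let $\nu_S$ be the distribution of the first point of $S$ that is hit; its
total mass is $h(S)$. The time spent in a bounded Borel set $A$ after hitting
$S$ is at most the total time spent in $A$, and equals it if $A\subseteq S$.
By (b) and the strong Markov property,
$$\int_A\int_S|x-y|^{2-d}\,d\nu_S(x)\,dy\le\int_A|y|^{2-d}\,dy<\infty,$$
and the first inequality is an equality if $A\subseteq S$. It follows that
\begin{equation} \label{entrance2}
\int_SK(x,y)\,d\nu_S(x)\le1\ \mbox{ for a.e.\ }y,\quad
   \mbox{with equality for a.e.\ }y\in S.
\end{equation}
By Fatou's lemma the integral is lower semicontinuous in $y\ne0$, so the
inequality in (\ref{entrance2}) holds for every $y\ne0$.

Suppose first that $\Lambda$ is compact and lies at distance $r>0$ from the
origin. Then $I_K(\nu_\Lambda)\le h(\Lambda)$. If $h(\Lambda)>0$, normalizing
$\nu_\Lambda$ gives $h(\Lambda)\le\Capa_K(\Lambda)$, and otherwise this bound
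is trivial.

For the lower bound, let $\mu$ be a probability measure on $\Lambda$ with
finite energy. For $0<\ee<r$, let $\mu_\ee$ be its convolution with the uniform
distribution on the ball $\{|x|\le\ee\}$. This measure has a density and is
carried by the closed $\ee$-neighborhood $\Lambda^\ee$ of $\Lambda$. Moving
$y\in\Lambda$ by at most $\ee$ multiplies $|y|$ by at most $1+\ee/r$, so
applying (c) once in each variable gives
$$I_K(\mu_\ee)\le(1+\ee/r)^{d-2}I_K(\mu)<\infty.$$
The potential $u(x)=\int K(x,y)\,d\mu_\ee(y)$ is lower semicontinuous, again
by Fatou's lemma, so $S=\{x\in\Lambda^\ee:u(x)\le t\}$ is compact. Equality
holds in (\ref{entrance2}) for $\mu_\ee$-almost every $y\in S$. Thus
(\ref{level}) and (\ref{half}) apply to $\mu_\ee$, with integrals in place of
sums, and yield
$$\tfrac12\le h(\Lambda^\ee)\,I_K(\mu_\ee)
   \le(1+\ee/r)^{d-2}\,h(\Lambda^\ee)\,I_K(\mu).$$
By (a) the range of $B$ is closed, so if it meets every $\Lambda^\ee$ it meets
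$\Lambda$. Letting $\ee\downarrow0$ we get $\frac12\le h(\Lambda)I_K(\mu)$,
which proves (\ref{eqbrown}) in this case.

For an arbitrary closed set $\Lambda$, put
$\Lambda_n=\{x\in\Lambda:1/n\le|x|\le n\}$. Then $h(\Lambda_n)\uparrow
h(\Lambda)$ by (a). A probability measure $\mu$ on $\Lambda$ with finite energy
has no atom at the origin, so $\mu(\Lambda_n)\to1$, and $\mu$ conditioned on
$\Lambda_n$ has energy at most $I_K(\mu)/\mu(\Lambda_n)^2$. Hence
$\Capa_K(\Lambda_n)\uparrow\Capa_K(\Lambda)$, and (\ref{eqbrown}) passes to
the limit. \Cox

\section{Concluding remarks}

\noindent{\bf 1.} The identity (\ref{entrance}) and steps $(i)$ and $(iii)$
are as in Benjamini, Pemantle and Peres (1995). The simplification is step
$(ii)$, which replaces the main part of their proof. It makes no further use
of the chain, and it needs no minimizing measure, no reduction to finite sets
and no symmetry of the kernel. In the original argument the factor 2 counts
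the orders in which two states can be visited. Here it counts the orders of
the two numbers $u(V)$ and $u(W)$.

\medskip
\noindent{\bf 2.} The closest precedent for step $(ii)$ that we know is in
Grigor'yan and Verbitsky (2020); see Lemmas 2.1 and 2.5 and Remark 2.6 of the
arXiv version. They consider positive kernel operators $T$ satisfying a weak
maximum principle: for bounded $f\ge0$, if $Tf\le1$ on $\{f>0\}$ then
$Tf\le b$ everywhere, where $b\ge1$ is a constant. Using the sublevel sets of
$T1$, they prove that
$$(T1)^{1+q}\le(1+q)\,b^{\,q}\,T\big[(T1)^q\big]\qquad(q\ge0).$$
For $Tf(x)=\sum_yK(x,y)f(y)\mu(y)$, this reads
$1\le(1+q)\,b^{\,q}\int u^q\,d\mu$ at the point $\rho$. The lower bounds in
Theorem~\ref{main} and Corollary~\ref{moments} say that at this one point $b$
can be replaced by the hitting probability $h\le1$. Their inequality is not
used above.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}}
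\item Benjamini, I., Pemantle, R. and Peres, Y. (1995). Martin capacity for
Markov chains. {\em Ann. Probab.} {\bf 23}, 1332--1346. arXiv:math/0404054.
\item Grigor'yan, A. and Verbitsky, I. (2020). Pointwise estimates of
solutions to nonlinear equations for nonlocal operators. {\em Ann. Sc. Norm.
Super. Pisa Cl. Sci. (5)} {\bf 20}, 721--750. arXiv:1707.09596.
\item Kakutani, S. (1944). Two-dimensional Brownian motion and harmonic
functions. {\em Proc. Imp. Acad. Tokyo} {\bf 20}, 706--714.
\item M\"orters, P. and Peres, Y. (2010). {\em Brownian Motion.} Cambridge
University Press.
\item Peres, Y. (1999). Probability on trees: an introductory climb. In {\em
Lectures on Probability Theory and Statistics (Saint-Flour, 1997)}, Lecture
Notes in Math. {\bf 1717}, 193--280. Springer.
\item Spitzer, F. (1964). {\em Principles of Random Walk.} Van Nostrand.
\end{list}

\end{document}
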